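\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{define}{Definition}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\ball}{\mathrm{Ball}}
\newcommand{\fac}{\mathcal{F}}

\begin{document}

\title{Optimal approximation schemes for clustering problems over tree decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known approximation schemes for clustering in graphs of treewidth $\tw$ round the distances stored by a dynamic program and run in $(\tw/\eps)^{O(\tw)}n^{O(1)}$ time. We show that the $\tw$ in the base is unnecessary. We give deterministic $(1+\eps)$-approximations for $k$-median, $k$-means, facility location and $k$-center that run in $(1/\eps)^{O(\tw)}n^{O(1)}$ time in undirected graphs with arbitrary positive edge lengths. The number $k$ is part of the input and is never exceeded. Under the Exponential Time Hypothesis (ETH), the exponent cannot be improved to $o(\tw)$ for any of the four problems. The algorithms use the signed distance labels of the exact dynamic program for $r$-domination, rounded so that the error depends on the length of a path and not on the number of bags it crosses.
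\end{abstract}

\section{Introduction}

The complexity of exact distance domination in graphs of small treewidth\footnote{Appendix~\ref{app:notation} collects the definitions. The notation $O^*$ hides factors polynomial in the input size.} is well understood. Borradaile and Le solved $r$-dominating set in $O^*((2r+1)^\tw)$ time and showed that the Strong Exponential Time Hypothesis (SETH) rules out a smaller base~\cite{BL16}. Their table is indexed by \emph{signed distance labelings}, which Demaine et al.\ had used over branch decompositions~\cite{DFHT05}. Each vertex of a bag records its distance to the solution, and a sign tells whether this distance is supplied from below the bag or has to be supplied from elsewhere. When distances are large there are too many labels, and the problem becomes W[1]-hard~\cite{KLP19}.

The standard remedy, due to Lampis~\cite{Lampis14}, is to round the labels. An error is made at every level of the decomposition, so one first reduces the depth to $O(\log n)$ and then rounds with precision $\eps/\log n$. The resulting running time is $O^*((\log n/\eps)^{O(\tw)})$, which is $O^*((\tw/\eps)^{O(\tw)})$. Katsikarelis, Lampis and Paschos obtained this bound for $k$-center~\cite{KLP19}. The analogous scheme for sums of distances is folklore, and is described for $k$-median by Chakrabarty, Conroy and Sarkar~\cite{CCS25}. Filtser and Le improved the dependence on $n$ for fixed treewidth by shortcutting the decomposition, at the price of a larger width~\cite{FL22}. These results leave open whether, for fixed $\eps$, a $(1+\eps)$-approximation can be found in time single-exponential in the treewidth.

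\subsection{Generalization to clustering}

We answer this question positively for four basic clustering problems. The input is a connected undirected graph $G=(V,E)$ with positive edge lengths, a set $\fac\subseteq V$ of facilities, and a weight $\mu(v)\ge 0$ for each vertex. A solution is a nonempty set $C\subseteq\fac$ of \emph{centers}. In \emph{$k$-center}, \emph{$k$-median} and \emph{$k$-means} we require $|C|\le k$ and minimize, respectively,
\[
\max_v \mu(v)\,d(v,C),\qquad \sum_v\mu(v)\,d(v,C),\qquad \sum_v\mu(v)\,d(v,C)^2 .
\]
In \emph{facility location} each facility $c$ has an opening cost $o(c)\ge0$, and we minimize $o(C)+\sum_v\mu(v)d(v,C)$. Throughout, $0<\eps\le 1/2$. The table omits polynomial factors, and its third column lists running times that are impossible under ETH.

\begin{center}\small
\begin{tabular}{r|c|c|c|c|c}
 & Previous Bound & Lower Bound & Reference & Upper Bound & Reference\\ \hline
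$k$-center & $(\tw/\eps)^{O(\tw)}$ & $(1/\eps)^{o(\tw)}$ & \cite{KLP19} & $(1/\eps)^{O(\tw)}$ & Theorem~\ref{thm:center}\\
$k$-median, $k$-means & $(\tw/\eps)^{O(\tw)}$ & $(1/\eps)^{o(\tw)}$ & Theorem~\ref{thm:lb} & $(1/\eps)^{O(\tw)}$ & Theorem~\ref{thm:sum}\\
facility location & $(\tw/\eps)^{O(\tw)}$ & $(1/\eps)^{o(\tw)}$ & Theorem~\ref{thm:lb} & $(1/\eps)^{O(\tw)}$ & Theorem~\ref{thm:sum}
\end{tabular}
\end{center}

\paragraph{Upper and lower bounds for $k$-median, $k$-means and facility location}
With a sum objective there is no single radius that sets the precision, and even the order of magnitude of a label is unknown. Section~\ref{sec:sum} shows how to predict these magnitudes and proves the following.

\begin{theorem}\label{thm:sum}
There are deterministic $O^*((1/\eps)^{O(\tw)})$-time $(1+\eps)$-approximation algorithms for $k$-median, $k$-means and facility location in graphs of treewidth $\tw$.
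\end{theorem}

\noindent The matching lower bound is a direct reduction from multicolored clique, given in Section~\ref{sec:lb}.

\begin{theorem}\label{thm:lb}
Assuming ETH, none of $k$-median, $k$-means and facility location has an approximation scheme with running time $g(\pw)(1/\eps)^{o(\pw)}n^{O(1)}$ in graphs of pathwidth $\pw$, for any computable function $g$.
\end{theorem}

\paragraph{Upper and lower bounds for $k$-center}
For $k$-center, and for its covering form, we prove the following in Section~\ref{sec:center}.

\begin{theorem}\label{thm:center}
There is a deterministic $O^*((1/\eps)^{O(\tw)})$-time $(1+\eps)$-approximation algorithm for $k$-center in graphs of treewidth $\tw$. Given $r>0$ and nonnegative vertex costs, one can find in the same time a $(1+\eps)r$-dominating set that costs no more than the cheapest $r$-dominating set.
\end{theorem}

\noindent Here the lower bounds follow from earlier work, because a $(1+\eps)$-approximation with $\eps<1/r$ decides $r$-domination in unweighted graphs. Under ETH, that problem has no $n^{o(\mathrm{fvs}+k)}$-time algorithm, where $\mathrm{fvs}\ge\tw-1$ is the feedback vertex number~\cite{KLP19}. Taking $\eps=1/n$ excludes the exponent $o(\tw)$. The SETH bound of~\cite{BL16} shows, moreover, that the base is $\Omega(1/\eps)$ for each fixed small $\eps$. We do not determine the constant in the exponent. We also rely on symmetric edge lengths, which the scheme of~\cite{KLP19} does not need. Both points remain open.

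\paragraph{Signed labels with few states}
All our algorithms use one dynamic program, given in Section~\ref{sec:dp}. It keeps the signed labels of~\cite{BL16}, but attaches them to \emph{hubs}: vertices of ancestor bags that lie near the current bag. A label is rounded only when it moves to a new hub, and each move is paid for by the distance travelled or by a jump to a coarser scale. The difficulty is to keep the number of hubs small. We create a hub at a vertex only at a scale at which that vertex is \emph{isolated} in its bag. Nearby hubs of one scale then line up along a shortest path, and a bag needs only $O(\tw/\eps)$ hubs over all scales.

Several ingredients are borrowed. To count labelings we use the farthest-first order of Gonzalez~\cite{Gonzalez85}, the scale-by-scale encoding of Lipschitz functions of Kolmogorov and Tikhomirov~\cite{KT61}, and the usual sample compression scheme for orthants (see~\cite{FW95}). Letting a known solution set the precision follows Cohen-Addad, Pilipczuk and Pilipczuk~\cite{CPP19} and Cohen-Addad, Feldmann and Saulpic~\cite{CFS21}. Section~\ref{sec:sum} also uses radii in the style of Mettu and Plaxton~\cite{MP03} and the nearest-center map of Gupta and Tangwongsan~\cite{GT08}.

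\subsection{Motivation}

Approximation schemes for planar and minor-free metrics often embed the input into a graph of small treewidth and finish with a dynamic program~\cite{FKS19,FL22,CLPP23}. For embeddings with constant expected multiplicative distortion, logarithmic treewidth is the best one can hope for (see~\cite{CLPP23}), and Le recently achieved treewidth $O(\log n/\eps)$ with expected distortion $1+\eps$~\cite{Le26}. At this width the base of the exponential matters. For fixed $\eps$ and $\tw=\Theta(\log n)$, the earlier schemes take $n^{\Theta(\log\log n)}$ time, while the schemes of Theorems~\ref{thm:sum} and~\ref{thm:center} take polynomial time.

\section{Algorithm for Gauged Clustering}\label{sec:dp}

This section proves the theorem from which all our upper bounds follow. A \emph{gauge} is a positive function $\rho$ on $V$ with $|\rho(u)-\rho(v)|\le d(u,v)$ for all $u,v$. It gives the range of distances that we track at each vertex. Given two gauges $\rho_1,\rho_2$ and a nonempty set $C$, let
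\[
\rho_C(v)=\min\{\rho_i(v)\ :\ i\in\{1,2\},\ d(v,C)\le\rho_i(v)\},\qquad\text{where }\min\emptyset=\infty .
\]

\begin{theorem}\label{thm:gauge}
Suppose we are given rational gauges $\rho_1,\rho_2$, an integer $k\ge1$, costs $o:V\to[0,\infty]$, and for each $v$ a nondecreasing polynomial-time computable function $\phi_v:[0,\infty]\to[0,\infty]$. In $O^*((1/\eps)^{O(\tw)})$ time we can find $C'\subseteq V$ with $|C'|\le k$ such that, for every nonempty $C\subseteq V$ with $|C|\le k$,
\[
o(C')+\sum_v\phi_v\big(d(v,C')\big)\ \le\ o(C)+\sum_v\phi_v\big(d(v,C)+\eps\rho_C(v)\big).
\]
\end{theorem}

Fix a rooted tree decomposition with bags $X_t$ of size at most $w=O(\tw)$, in which each node has at most two children. A vertex is \emph{owned} by the topmost node whose bag contains it. Let $O_t$ be the set of vertices owned by $t$, and let $U_t$ be the set of vertices owned by $t$ or a descendant of $t$. We set
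\[
\Delta=\lceil 48/\eps\rceil\ge 96,\qquad \eta=12/\Delta\le\eps/4\le 1/8 .
\]

\paragraph{Signed labelings}
A \emph{claim} is a pair $(q,a)$ of a vertex and a number. It is \emph{true} for $C$ if $d(q,C)\le a$. We say that $(q,a)$ \emph{implies} $(q',a')$ if $a+d(q,q')\le a'$. Implication is transitive and preserves truth. A \emph{state} is a pair $(P,N)$ of finite sets of claims, called \emph{positive} and \emph{negative}. As with signed labels, positive claims must be proved below the node, and negative claims may be assumed there.

A \emph{labeling} gives each node $t$ a state $(P_t,N_t)$ and a set of centers $C_t\subseteq O_t$. Let $B_t$ consist of the claims $(c,0)$ for $c\in C_t$, together with the positive claims of the children of $t$. The labeling is \emph{valid} if:
\begin{enumerate}[label=(V\arabic*),noitemsep]
\item each claim of $P_t$ is implied by a claim of $B_t$;
\item if $t'$ is a child of $t$, each claim of $N_{t'}$ is implied by a claim of $B_t\cup N_t$;
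\item the root has no negative claims.
\end{enumerate}
For $v\in O_t$, let $\est(v)=\min\{a+d(q,v):(q,a)\in B_t\cup N_t\}$. The \emph{cost} of the labeling is $\sum_t o(C_t)+\sum_v\phi_v(\est(v))$. By induction from the leaves, all positive claims of a valid labeling are true for $\bigcup_tC_t$. By induction from the root, so are all negative claims. Hence:

\begin{observation}\label{obs:sound}
In a valid labeling, $\est(v)\ge d(v,\bigcup_tC_t)$ for every vertex $v$.
\end{observation}

The next lemma is a routine dynamic program, which we give in Appendix~\ref{app:dp}.

\begin{lemma}\label{lm:dp}
Given a family $\mathcal S_t$ of states for each node $t$, we can find a cheapest valid labeling with at most $k$ centers and with $(P_t,N_t)\in\mathcal S_t$ for all $t$, in time $2^w$ times a polynomial in the size of the input and of the families.
\end{lemma}

The work lies in choosing the families.

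\begin{lemma}\label{lm:main}
Given a gauge $\rho$, we can list a family $\mathcal S_t$ of $\Delta^{O(w)}$ states for each node $t$ in $O^*(\Delta^{O(w)})$ time, with the following property. For every nonempty $C\subseteq V$ there is a valid labeling with $C_t=C\cap O_t$ and $(P_t,N_t)\in\mathcal S_t$ for all $t$, in which
\[
\est(v)\le d(v,C)+4\eta\rho(v)\qquad\text{whenever } d(v,C)\le\rho(v).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Apply Lemma~\ref{lm:main} to both gauges. At each node, take all states $(P\cup P',N\cup N')$ with $(P,N)$ in the first family and $(P',N')$ in the second. The union of two valid labelings with the same centers is valid, and its estimates are the smaller of the two. So every nonempty $C$ has a valid labeling with $\est(v)\le d(v,C)+\eps\rho_C(v)$ for all $v$. Return the centers of the labeling found by Lemma~\ref{lm:dp}. Observation~\ref{obs:sound} gives the inequality.
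\end{proof}

In the rest of the section we fix $\rho$ and prove Lemma~\ref{lm:main}. We first build the families, which do not depend on $C$, and then the labeling.

\subsection{The families of states}

\paragraph{Isolation}
A \emph{scale} is a number $\Delta^i$ with $i\in\mathbb Z$. A vertex $x\in X_t$ is \emph{isolated} in $X_t$ at scale $s$ if no $y\in X_t$ satisfies $s/\Delta<d(x,y)\le4s$. Let $\sigma_t(x)$ be the largest scale $s\le\rho(x)/2$ at which $x$ is isolated in $X_t$, and let $\delta_t(x)=\sigma_t(x)/\Delta$. Each $y\ne x$ rules out at most two scales. So $\sigma_t(x)$ exists, and it is among the $2w$ largest scales that are at most $\rho(x)/2$.

\paragraph{Hubs}
A \emph{hub} $h$ has a location $q_h\in V$, a scale $s_h$ and a \emph{unit} $\delta_h=s_h/\Delta$. Note that $12\delta_h=\eta s_h$. We construct a set $H_t$ of hubs for each node, from the root down. Start with the set of the parent of $t$, or with the empty set at the root, and consider the vertices $x\in X_t$ one at a time. If the set has no hub of scale $\sigma_t(x)$ within distance $3\delta_t(x)$ of $x$, add a hub of that scale at $x$.

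Thus each $x\in X_t$ has a hub in $H_t$ of scale $\sigma_t(x)$ within distance $3\delta_t(x)$. We fix one and call it the \emph{home} of $x$ at $t$. Every hub satisfies $s_h\le\rho(q_h)/2$. Two hubs of $H_t$ with the same scale $s$ are more than $3s/\Delta$ apart.

\begin{lemma}\label{lm:line}
For every $u\in X_t$ and every scale $s$, at most $2\Delta$ hubs of $H_t$ of scale $s$ lie within distance $2s$ of $u$.
\end{lemma}

\begin{proof}
Let $q_1,\ldots,q_m$ be their locations in order of creation, and let $t_i$ be the node at which the $i$-th was created. The nodes $t_1,\ldots,t_m,t$ appear in this order, possibly with repetitions, on a path from the root. So a shortest path from $q_1$ to $u$ meets each $X_{t_i}$ in some vertex $y_i$. This path has length at most $2s$, and therefore $d(q_i,y_i)\le d(q_i,u)+d(u,y_i)\le4s$. Since $q_i$ is isolated in $X_{t_i}$ at scale $s$, we get $d(q_i,y_i)\le s/\Delta$. The $q_i$ are pairwise more than $3s/\Delta$ apart, so the $y_i$ are pairwise more than $s/\Delta$ apart. They lie on a path of length at most $2s$, so $m\le2\Delta$.
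\end{proof}

A hub $h\in H_t$ is \emph{visible} from $x\in X_t$ at $t$ if $d(x,q_h)\le s_h$ and $\sigma_t(x)\le s_h$. The home of $x$ is visible from $x$. The second part of the following observation pays for all rounding errors.

\begin{observation}\label{obs:visible}
Let $h\in H_t$ and $x\in X_t$. If $h$ is visible from $x$ at $t$, then $s_h\le\rho(x)$. If it is not, then
\begin{equation}\label{eq:pay}
12\delta_h\le\eta\, d(x,q_h)+4\delta_t(x).
\end{equation}
\end{observation}

\begin{proof}
If $h$ is visible, then $\rho(x)\ge\rho(q_h)-s_h\ge s_h$. Otherwise, either $d(x,q_h)>s_h$, and then $\eta\,d(x,q_h)>12\delta_h$, or $\sigma_t(x)>s_h$, and then $\delta_t(x)\ge\Delta\delta_h\ge3\delta_h$.
\end{proof}

\paragraph{Cells}
Fix a node $t$. Order $X_t$ farthest-first: start with any vertex, and repeatedly append a vertex farthest from those already listed. Let $r(u)$ be the distance from $u$ to the vertices before it, with $r(u)=\infty$ for the first vertex. The values $r(u)$ do not increase along the order, and two facts follow.
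\begin{itemize}[noitemsep]
\item Of two distinct vertices $u,u'$, the later one has $r$-value at most $d(u,u')$.
\item For each scale $s$ and each $x\in X_t$, we can fix a vertex $\rep_s(x)\in X_t$ that is within distance $s/2$ of $x$ and has $r$-value greater than $s/2$.
\end{itemize}
A \emph{cell} is a pair $(\rep_s(x),s)$, where $x\in X_t$ and $s$ is a scale with $\sigma_t(x)\le s\le\rho(x)$. For each cell we fix one such $x$ as its \emph{witness}. The cell is a \emph{top cell} if its witness has $\rho(x)<2\Delta s$.

\begin{lemma}\label{lm:cells}
There are at most $6w$ cells.
\end{lemma}

\begin{proof}
For each $x$, at most two scales satisfy $\rho(x)/(2\Delta)<s\le\rho(x)$. So there are at most $2w$ top cells. Call a pair $(u,s)$ of a vertex of $X_t$ and a scale \emph{low} if $s/2<r(u)\le10\Delta s$. Since $20\Delta\le\Delta^2$, each $u$ is in at most two low pairs. So there are at most $2w$ low pairs.

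It remains to map the cells that are neither top nor low injectively to low pairs. Let $(u,s)$ be such a cell, with witness $x$. Then $r(u)>10\Delta s$. Moreover $\sigma_t(x)<\Delta s\le\rho(x)/2$, so $x$ is not isolated at scale $\Delta s$. Hence some $y\in X_t$ has $s<d(x,y)\le4\Delta s$. Let $u'=\rep_s(y)$. We have $u'\ne u$ because $d(x,y)>s$, and we have $d(u,u')\le5\Delta s$. The later of $u,u'$ has $r$-value at most $5\Delta s$, so it is $u'$. Thus $(u',s)$ is low, and we map $(u,s)$ to it. If two distinct cells $(u_1,s)$ and $(u_2,s)$ had the same image, then $d(u_1,u_2)\le10\Delta s$. This is impossible, as both $r(u_1)$ and $r(u_2)$ exceed $10\Delta s$.
\end{proof}

\paragraph{Menus}
An \emph{item} is a pair $(h,a)$, where $h\in H_t$ and $a$ is an integer multiple of $\delta_h$. It stands for the claim $(q_h,a)$. A \emph{menu} is a set of items.

\begin{lemma}\label{lm:menus}
We can list at most $(5\Delta)^{6w}$ menus for $t$, each of at most $100w\Delta^2$ items, with the following property. Let $g:V\to\mathbb R$ be $2$-Lipschitz with $0\le g\le2\rho$. Then one of the menus contains every item $(h,a)$ for which some $x\in X_t$ satisfies: $h$ is visible from $x$ and $|a-g(x)|\le2s_h$.
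\end{lemma}

\begin{proof}
Suppose we have chosen an integer $n_{u,s}$ for each cell $(u,s)$. The associated menu contains the items $(h,a)$ for which some cell $(u,s)$ satisfies
\[
s_h=s,\qquad d(q_h,u)\le2s,\qquad |a-n_{u,s}\,s|\le4s .
\]
By Lemmas~\ref{lm:line} and~\ref{lm:cells}, it has at most $6w\cdot2\Delta\cdot(8\Delta+1)\le100w\Delta^2$ items.

The choice $n_{u,s}=\lfloor g(u)/s\rfloor$ has the required property. Indeed, let $h$ be visible from $x$, and put $s=s_h$ and $u=\rep_s(x)$. By Observation~\ref{obs:visible}, $(u,s)$ is a cell. We have $d(q_h,u)\le3s/2$ and $|g(x)-n_{u,s}s|\le2s$, so $|a-g(x)|\le 2s$ gives $|a-n_{u,s}s|\le4s$.

To list all vectors that arise in this way, go through the cells in order of decreasing scale. Let $(u,s)$ have witness $x$. If it is a top cell, then $g(u)\le2\rho(x)+s<(4\Delta+1)s$, so $0\le n_{u,s}\le4\Delta$. Otherwise, $(u',\Delta s)$ with $u'=\rep_{\Delta s}(x)$ is also a cell, and $d(u,u')\le\Delta s$. If $n'$ is the integer chosen for that cell, then $(n'-2)\Delta\le n_{u,s}<(n'+3)\Delta$. In both cases there are at most $5\Delta$ options.
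\end{proof}

\paragraph{States}
Taking all subsets of a menu would put a power of $\Delta$ in the exponent. We take only subsets that are described by $w$ items. For $x\in X_t$, define
\[
\tau_x(h,a)=\begin{cases}a+12\delta_h-(1+\eta)d(x,q_h)&\text{if $h$ is visible from $x$ at $t$,}\\ -\infty&\text{otherwise.}\end{cases}
\]
For a menu $\Gamma$ and sets $Y\subseteq X_t$ and $K\subseteq\Gamma$, let
\[
P(\Gamma,Y,K)=\Big\{\gamma\in\Gamma\ :\ \tau_x(\gamma)>\max_{\gamma'\in K}\tau_x(\gamma')\text{ for some }x\in Y\Big\},
\]
where $\max\emptyset=-\infty$. The family $\mathcal S_t$ consists of the states $(P(\Gamma,Y,K),N)$, where $\Gamma$ is a menu from Lemma~\ref{lm:menus}, $Y\subseteq X_t$, and $K,N\subseteq\Gamma$ have at most $w$ items each. Since $\sum_{i\le w}\binom{M}{i}\le(eM/w)^w$ for $M\ge w$,
\[
|\mathcal S_t|\le(5\Delta)^{6w}\cdot2^w\cdot(100e\Delta^2)^{2w}=\Delta^{O(w)} .
\]
All numbers involved have polynomial bit length, so the families can be listed in the stated time.

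\subsection{The labeling of a solution}

Fix a nonempty set $C$. Let $f(x)=d(x,C)$, and fix a shortest-path forest rooted at $C$. Let $c(x)$ be the root of the tree that contains $x$, and let $\Pi(x)$ be the tree path from $x$ to $c(x)$. Call $x$ \emph{good} if $f(x)\le\rho(x)$. Our labels follow the inflated distance
\[
F(x)=(1+2\eta)f(x)+\eta\rho(x).
\]
The function $F$ is $2$-Lipschitz, and $F(x)\le2\rho(x)$ when $x$ is good. If $y$ lies on $\Pi(x)$, then $c(y)=c(x)$ and $f(y)=f(x)-d(x,y)$, while $|\rho(x)-\rho(y)|\le d(x,y)$. Hence $y$ is good whenever $x$ is, and
\begin{equation}\label{eq:slope}
F(x)\ge F(y)+(1+\eta)d(x,y).
\end{equation}
A good vertex $x\in X_t$ is \emph{inner} at $t$ if $c(x)\in U_t$, and \emph{outer} at $t$ otherwise. Let $Y_t$ be the set of inner vertices. Let $\Gamma_t$ be the menu that Lemma~\ref{lm:menus} provides for $g=\min(F,2\rho)$, which agrees with $F$ on good vertices.

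\paragraph{Positive claims}
We set $C_t=C\cap O_t$ and
\[
P_t=\{\gamma\in\Gamma_t\ :\ F(x)\le\tau_x(\gamma)\text{ for some }x\in Y_t\}.
\]

\begin{lemma}\label{lm:compress}
$P_t=P(\Gamma_t,Y_t,K)$ for some $K\subseteq\Gamma_t$ with $|K|\le w$.
\end{lemma}

\begin{proof}
If $P_t=\Gamma_t$, take $K=\emptyset$. Otherwise, for each $x\in Y_t$, put into $K$ an item of $\Gamma_t\setminus P_t$ that maximizes $\tau_x$. By this choice, no item of $\Gamma_t\setminus P_t$ lies in $P(\Gamma_t,Y_t,K)$. Conversely, if $F(x)\le\tau_x(\gamma)$ for some $x\in Y_t$, then $\tau_x(\gamma')<F(x)\le\tau_x(\gamma)$ for all $\gamma'\in K$, because $K$ is disjoint from $P_t$.
\end{proof}

Let $x$ be inner at $t$, and let $h$ be visible from $x$. Write $a^+(x,h)$ for the least multiple of $\delta_h$ that is at least $F(x)+(1+\eta)d(x,q_h)-12\delta_h$. It is within $2s_h$ of $F(x)$. So the item $(h,a^+(x,h))$ lies in $\Gamma_t$, and hence in $P_t$. If $h$ is the home of $x$, then $(1+\eta)d(x,q_h)\le4\delta_h$, so $a^+(x,h)\le F(x)-7\delta_h$. As $d(x,q_h)\le3\delta_h$, we get:

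\begin{observation}\label{obs:inner}
If $x$ is inner at $t$, then some claim of $P_t$ implies $(x,F(x)-4\delta_t(x))$.
\end{observation}

\begin{lemma}\label{lm:positive}
The sets $P_t$ satisfy (V1).
\end{lemma}

\begin{proof}
Let $(h,a)\in P_t$ and $q=q_h$. There is an inner vertex $x$ with
\[
a\ge F(x)+(1+\eta)d(x,q)-12\delta_h .
\]
Let $c=c(x)\in U_t$, and suppose first that $c\in O_t$. Since $F(x)\ge d(c,x)+\eta\rho(x)$ and $\rho(x)+d(x,q)\ge\rho(q)\ge s_h$, we get $a\ge d(c,q)+\eta s_h-12\delta_h=d(c,q)$. So $(c,0)$ implies $(q,a)$.

Otherwise $c\in U_{t'}$ for a child $t'$ of $t$, and $\Pi(x)$ meets $X_{t'}$ in a vertex $y$. This vertex is inner at $t'$. By (\ref{eq:slope}) and the triangle inequality,
\[
a\ge F(y)+(1+\eta)d(y,q)-12\delta_h .
\]
Recall that $h\in H_t\subseteq H_{t'}$. If $h$ is visible from $y$ at $t'$, then $a\ge a^+(y,h)$, so the item $(h,a^+(y,h))\in P_{t'}$ implies $(q,a)$. If it is not, then (\ref{eq:pay}) gives $a\ge F(y)-4\delta_{t'}(y)+d(y,q)$. By Observation~\ref{obs:inner}, a claim of $P_{t'}$ implies $(q,a)$.
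\end{proof}

\paragraph{Negative claims}
To each vertex $x$ that is outer at $t$ we assign an item $\nu_t(x)=(h,a)$ such that $h$ is visible from $x$ at $t$ and
\begin{equation}\label{eq:neg}
F(q_h)\ \le\ a\ \le\ F(x)-(1+\eta)d(x,q_h)+12\delta_h .
\end{equation}
Let $N_t$ be the set of these items. Inequality (\ref{eq:neg}) gives $|a-F(x)|\le2s_h$, so $N_t\subseteq\Gamma_t$. Also $|N_t|\le w$. By Lemma~\ref{lm:compress}, $(P_t,N_t)\in\mathcal S_t$.

\begin{lemma}\label{lm:negative}
The items $\nu_t(x)$ can be chosen so that (V2) and (V3) hold.
\end{lemma}

\begin{proof}
The root has no outer vertices, which gives (V3). We proceed downwards. Let $x$ be outer at a child $t'$ of $t$, and write $\delta'=\delta_{t'}(x)$. The \emph{fresh item} for $x$ is $(h',a')$, where $h'$ is the home of $x$ at $t'$ and $a'$ is a multiple of $\delta'$ in $[F(x)+7\delta',F(x)+8\delta']$. Since $d(x,q_{h'})\le3\delta'$, we have $F(q_{h'})\le F(x)+6\delta'$ and $(1+\eta)d(x,q_{h'})\le4\delta'$. So the fresh item satisfies (\ref{eq:neg}). It is implied by the claim $(x,F(x)+4\delta')$.

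Because $c(x)\notin U_{t'}$, the path $\Pi(x)$ meets $X_t$ in a vertex $y$, which is good. Suppose that $y$ is inner at $t$. By Observation~\ref{obs:inner} and Lemma~\ref{lm:positive}, a claim of $B_t$ implies $(y,F(y))$. By (\ref{eq:slope}), it implies $(x,F(x))$. We let $\nu_{t'}(x)$ be the fresh item.

Suppose now that $y$ is outer at $t$, with $\nu_t(y)=(h,a)$. Combining (\ref{eq:neg}) for $y$ with (\ref{eq:slope}) gives
\[
a+(1+\eta)d(x,q_h)\le F(x)+12\delta_h .
\]
If $h$ is visible from $x$ at $t'$, we keep the item and set $\nu_{t'}(x)=(h,a)$. It satisfies (\ref{eq:neg}) and implies itself. If $h$ is not visible, then (\ref{eq:pay}) gives $a+d(x,q_h)\le F(x)+4\delta'$. So $\nu_t(y)$ implies the fresh item, which we take as $\nu_{t'}(x)$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lm:main}}
The labeling is valid by Lemmas~\ref{lm:positive} and~\ref{lm:negative}, and its states lie in the families $\mathcal S_t$. Let $v\in O_t$ be good. If $v$ is inner at $t$, then $\est(v)\le F(v)$ by Observation~\ref{obs:inner} and (V1). If $v$ is outer, with $\nu_t(v)=(h,a)$, then (\ref{eq:neg}) and Observation~\ref{obs:visible} give $\est(v)\le F(v)+\eta s_h\le F(v)+\eta\rho(v)$. In both cases $\est(v)\le(1+2\eta)f(v)+2\eta\rho(v)\le f(v)+4\eta\rho(v)$. \qed

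\section{Algorithm for $k$-center}\label{sec:center}

We now derive Theorem~\ref{thm:center}. Instances of optimum $0$ are easy to recognize and solve. Otherwise the optimum $r>0$ is one of the at most $n^2$ numbers $\mu(v)d(v,c)$. We try them all and keep the best result. Define
\[
\rho_1(x)=\rho_2(x)=\min_{v:\,\mu(v)>0}\big(d(x,v)+r/\mu(v)\big).
\]
This is a gauge. An optimal solution $C$ has $d(x,C)\le\rho_1(x)$ for all $x$, so $\rho_C(v)\le r/\mu(v)$ whenever $\mu(v)>0$. Let $o$ be $0$ on $\fac$ and $\infty$ elsewhere. Let $\phi_v(y)=\infty$ if $\mu(v)>0$ and $y>(1+\eps)r/\mu(v)$, and let $\phi_v(y)=0$ otherwise. The right-hand side in Theorem~\ref{thm:gauge} is $0$ for $C$. So the algorithm returns at most $k$ facilities whose value is at most $(1+\eps)r$.

For the second statement, use the same construction with $\mu\equiv1$, $k=n$, and the given vertex costs as $o$. \qed

\section{Algorithm for Facility Location, $k$-median and $k$-means}\label{sec:sum}

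Here we prove Theorem~\ref{thm:sum}. We derive the gauges from a known solution and use Theorem~\ref{thm:gauge} to improve that solution. We may assume that $\mu(V)>0$ and $\eps\le1/4$.

\begin{lemma}\label{lm:improve}
For each of the three problems, given a solution $L$ of cost $\Lambda>0$, we can find a solution of cost at most $(1+\eps)\opt+\eps\Lambda$ in $O^*((1/\eps)^{O(\tw)})$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Start from any solution, of cost $\Lambda_0$, and apply Lemma~\ref{lm:improve} repeatedly, stopping early if the cost becomes $0$. After $i$ rounds the cost is at most $\frac{1+\eps}{1-\eps}\opt+\eps^i\Lambda_0$. All nonzero costs lie in $[2^{-p},2^p]$ for some $p$ polynomial in the input size. After $2p+2$ rounds the second term is less than $\eps2^{-p}$. The cost is then at most $(1+4\eps)\opt$, also when $\opt=0$. It remains to rescale $\eps$.
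\end{proof}

We turn to Lemma~\ref{lm:improve}. Let $z=2$ for $k$-means, and $z=1$ for the other two problems. Let $\ell(v)$ be a center of $L$ nearest to $v$, and let $y_v=d(v,L)$. The \emph{cluster} of $\ell\in L$ is $\{v:\ell(v)=\ell\}$. Let $W_\ell$ be its weight, and let $\Lambda_\ell$ be the sum of $\mu(v)y_v^z$ over it. Centers with $W_\ell=0$ can be deleted without raising the cost, so we assume that there are none. Any positive numbers $(a_\ell)_{\ell\in L}$ define a gauge
\[
\rho^a(v)=\min_{\ell\in L}\big(d(v,\ell)+a_\ell\big).
\]
When we apply Theorem~\ref{thm:gauge}, we take $\phi_v(y)=\mu(v)y^z$ (with $0\cdot\infty=0$) and $o=\infty$ outside $\fac$.

\subsection{Facility location}

Let $C$ be optimal, and let $f(v)=d(v,C)$. Opening $\ell\in L$ in addition to $C$ does not lower the cost, so the sum of $\mu(v)(f(v)-y_v)$ over the cluster of $\ell$ is at most $o(\ell)$. In this cluster $f(v)\ge f(\ell)-y_v$. Hence $W_\ell f(\ell)\le o(\ell)+2\Lambda_\ell$. Set
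\[
a_\ell=\frac{o(\ell)+2\Lambda_\ell}{W_\ell}+\frac{\Lambda}{\mu(V)} .
\]
Then $f(\ell)\le a_\ell$ for all $\ell$, so $f\le\rho^a$ everywhere. Moreover, $\sum_v\mu(v)\rho^a(v)\le\sum_\ell(\Lambda_\ell+W_\ell a_\ell)\le4\Lambda$. Theorem~\ref{thm:gauge}, with $\rho_1=\rho_2=\rho^a$, $k=n$ and accuracy $\eps/4$, returns a solution of cost at most $\opt+\eps\Lambda$.

\subsection{$k$-median and $k$-means}

With a bound on the number of centers we cannot simply open $\ell$, and a good solution may be far from it. This is the reason for the second gauge. We assume that $2\le k\le|\fac|$, since the other cases are trivial. We write $C-c$ and $C+\ell$ for the removal and the addition of a center.

\paragraph{The target solution}
Let $\beta(c)=1$ for $c\in L$, and let $\beta(c)=1+\eps$ for all other facilities. Let $C$ be a set of exactly $k$ facilities that minimizes the biased cost
\[
\cost^*(C)=\sum_v\mu(v)\min_{c\in C}\beta(c)\,d(v,c)^z .
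\]
Then $\cost(C)\le\cost^*(C)\le(1+\eps)\opt\le2\Lambda$. The set $C$ is used only in the analysis. Let $f(v)=d(v,C)$. Assign each $v$ to a center that attains the minimum above, and let $x_v\ge f(v)$ be its distance to that center. Let $V_c$ be the set of vertices assigned to $c$, and define
\[
Z_c=\sum_{v\in V_c}\mu(v)(x_v+y_v)^z,\qquad\text{so that}\qquad\sum_{c\in C}Z_c=O(\Lambda).
\]

\paragraph{The first gauge}
Let $a_\ell$ be the least power of two with $a_\ell^z\ge4^z\Lambda_\ell/W_\ell+\Lambda/\mu(V)$, and let $\rho_1=\rho^a$. Since $\rho_1(v)\le y_v+a_{\ell(v)}$,
\begin{equation}\label{eq:rho1}
\sum_v\mu(v)\rho_1(v)^z=O(\Lambda).
\end{equation}
Call $\ell\in L$ \emph{lost} if $f(\ell)>a_\ell$, and let $m$ be the number of lost centers. If many centers are lost, then $C$ has a center that is cheap to remove.

\begin{lemma}\label{lm:cheap}
There is an absolute constant $K_0$ such that, if $m\ge1$, some $c\in C$ satisfies $\cost^*(C-c)\le\cost^*(C)+K_0\eps^{-z}\Lambda/m$.
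\end{lemma}

\begin{proof}
Map each $\ell\in L$ to a nearest center $\pi(\ell)\in C$. Removing $c$ raises the biased cost by at most $2\sum_{v\in V_c}\mu(v)d(v,C-c)^z$. If $v\in V_c$ and $\pi(\ell(v))\ne c$, then
\begin{equation}\label{eq:reroute}
d(v,C-c)\le y_v+f(\ell(v))\le2(x_v+y_v).
\end{equation}
Call $c$ \emph{spare} if it has no preimage under $\pi$, or if it has exactly one preimage and that preimage is lost. We show that removing a spare center $c$ raises the biased cost by $O(\eps^{-z}Z_c)$. If $c$ has no preimage, this follows from (\ref{eq:reroute}).

Suppose that the only preimage of $c$ is a lost center $\ell$. Let $D=d(\ell,c)=f(\ell)>a_\ell$. Then $\ell\notin C$. Also $c\notin L$, as otherwise $c$ would be a second preimage of itself. Let $V'=\{v\in V_c:\ell(v)\ne\ell\}$, and note that (\ref{eq:reroute}) holds on $V'$. Consider the set $C-c+\ell$. Assign the cluster of $\ell$ and the set $V'$ to $\ell$, and leave all other vertices with their centers.
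\begin{itemize}
\item A vertex $v$ in the cluster of $\ell$ paid at least $f(v)^z\ge2(D/2)^z-y_v^z$ per unit of weight, and now pays $y_v^z$. Since $D>a_\ell$, we have $W_\ell(D/2)^z\ge2\Lambda_\ell$. So the cluster saves at least $2W_\ell(D/2)^z-2\Lambda_\ell\ge W_\ell(D/2)^z$.
\item A vertex $v\in V'$ paid $(1+\eps)x_v^z$ per unit of weight, and now pays at most $(x_v+D)^z$. If $D\le\eps x_v/4$, it loses nothing, because $(1+\eps/4)^z\le1+\eps$. Otherwise it loses at most $(8D/\eps)^z$ per unit of weight.
\end{itemize}
By the minimality of $C$, the savings do not exceed the losses. So $W_\ell\le(16/\eps)^z\mu(V')$. Let $R=d(c,C-c)$. By (\ref{eq:reroute}), $R\le3(x_v+y_v)$ for every $v\in V'$. Hence $W_\ell R^z\le(48/\eps)^zZ_c$. The vertices of $V_c\setminus V'$ have total weight at most $W_\ell$, and each satisfies $d(v,C-c)\le x_v+R$. Together with (\ref{eq:reroute}) on $V'$, this gives the bound $O(\eps^{-z}Z_c)$.

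Finally, we count the spare centers. Suppose that $m'$ lost centers share their image under $\pi$ with another center of $L$. The other $m-m'$ lost centers have distinct spare images. The number of centers of $C$ with no preimage is $k-|\pi(L)|\ge|L|-|\pi(L)|\ge m'/2$. So at least $m/2$ centers are spare, and one of them has $Z_c=O(\Lambda/m)$.
\end{proof}

\paragraph{The second gauge}
The algorithm tries each of $1,\ldots,k$ as the value of $m$ and keeps the best result. We analyze the run with the correct value, or any run if no center is lost. Let $\lambda=K_0\eps^{-z}\Lambda/m$, for the value of $m$ that is being tried. Let $b_\ell$ be the least power of two such that
\[
\mu\big(\ball(\ell,b_\ell/4)\big)\cdot(b_\ell/4)^z\ge\lambda ,
\]
and let $\rho_2=\rho^b$.

\begin{lemma}\label{lm:error}
$\sum_v\mu(v)\rho_C(v)^z=O(\eps^{-z}\Lambda)$.
\end{lemma}

\begin{proof}
If no center is lost, then $f\le\rho_1$ everywhere, and (\ref{eq:rho1}) suffices. So let $m\ge1$, and let $c$ be the center given by Lemma~\ref{lm:cheap}.

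We first show that $f(\ell)\le b_\ell$ for every $\ell\in L$. If not, then $\ell\notin C$, and every vertex of $\ball(\ell,b_\ell/4)$ is farther than $3b_\ell/4$ from $C-c$. Adding $\ell$ to $C-c$ then lowers the biased cost by at least $(3^z-1)\lambda>\lambda$. So $\cost^*(C-c+\ell)<\cost^*(C)$, a contradiction. It follows that $f\le\rho_2$ everywhere.

Now consider a vertex $v$, and let $\ell$ attain the minimum in the definition of $\rho_1(v)$. If $\ell$ is not lost, then $f(v)\le\rho_1(v)$, so $\rho_C(v)\le\rho_1(v)$. If $\ell$ is lost, we use $\rho_C(v)\le\rho_2(v)\le d(v,\ell)+b_\ell$. When $d(v,\ell)>b_\ell/8$, this is at most $9\rho_1(v)$. The remaining vertices lie in $\ball(\ell,b_\ell/8)$ for a lost center $\ell$, and have $\rho_C(v)\le9b_\ell/8$. By the minimality of $b_\ell$, they contribute less than $9^z\lambda$ for each lost center. By (\ref{eq:rho1}), the total is $O(\Lambda+m\lambda)=O(\eps^{-z}\Lambda)$.
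\end{proof}

\paragraph{Proof of Lemma~\ref{lm:improve} for $k$-median and $k$-means}
Apply Theorem~\ref{thm:gauge} with the gauges $\rho_1,\rho_2$, with $o=0$ on $\fac$, and with accuracy $\theta\le 1/2$. Since $f\le\rho_C$, we have $(f(v)+\theta\rho_C(v))^z\le f(v)^z+3\theta\rho_C(v)^z$. By Lemma~\ref{lm:error}, the set returned has cost at most $(1+\eps)\opt+O(\theta\eps^{-z}\Lambda)$. Take $\theta$ to be a small constant multiple of $\eps^{z+1}$. The running time is $O^*((1/\theta)^{O(\tw)})=O^*((1/\eps)^{O(\tw)})$. \qed

\section{Lower Bound for Facility Location, $k$-median and $k$-means}\label{sec:lb}

To prove Theorem~\ref{thm:lb}, we reduce from multicolored clique. The input is a graph with $\kappa\ge2$ color classes, each a copy of $\{1,\ldots,N\}$, and we seek a clique with one vertex from each class. Under ETH, this problem cannot be solved in $g(\kappa)N^{o(\kappa)}$ time for any computable $g$~\cite[Chapter~14]{CFK15}. We assume that $N\ge\kappa$, that $N$ exceeds a suitable constant, and that every two classes are joined by an edge. Let $M=N^{10}$ and
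\[
\psi(a)=a/2-a^2,\qquad\psi'(a)=(2N+1/2)a-a^2 .
\]

\paragraph{Vertex blocks}
The block of class $i$ has a facility for each $a\in\{1,\ldots,N\}$, a \emph{port} $p_i$ and a \emph{guard}. Facility $a$ is joined to $p_i$ by an edge of length $M+a$, and to the guard by an edge of length $2M-(\kappa-1)\psi'(a)$.

\paragraph{Edge blocks}
The block of a pair $i<j$ has a facility $(a,b)$ for each edge between vertex $a$ of class $i$ and vertex $b$ of class $j$. It also has two ports $p_{ij},p_{ji}$ and a guard. Facility $(a,b)$ is joined to $p_{ij}$, to $p_{ji}$ and to the guard by edges of lengths $M-a$, $M-b$ and $2M-\psi(a)-\psi(b)$, respectively.

\paragraph{Comparators}
For each ordered pair $(i,j)$ with $i\ne j$ and each $\alpha\in\{1,\ldots,2N\}$, add a \emph{comparator}. Join it to $p_i$ by an edge of length $M$, and to $p_{ij}$ by an edge of length $M+\alpha$.

\medskip
The guards and the comparators are the \emph{clients}. They have weight $1$, and all other vertices have weight $0$. There are $n_c=O(N^3)$ clients. Let $k$ be the number of blocks. For facility location, each facility has opening cost $M$. Call a solution \emph{proper} if it has exactly one center in each block. Every edge has length $M\pm O(N)$, except that edges at guards have length $2M\pm O(N^3)$. By inspection:

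\begin{observation}\label{obs:lengths}
Every client is at distance at least $2M-O(N^3)$ from every facility, and a guard is at distance at least $5M$ from the facilities of other blocks. In a proper solution, each guard reaches its nearest center by one edge, and each comparator reaches its nearest center by two edges.
\end{observation}

\begin{lemma}\label{lm:proper}
Let $C$ be proper. Let $a'_i$ be the vertex chosen in the block of class $i$, and let $a_{ij}$ be the end in class $i$ of the edge chosen for the classes $i$ and $j$. Then
\[
\sum_{\text{clients }v}\big(d(v,C)-2M\big)=Q/2,\qquad\text{where }Q=\sum_{i\ne j}(a_{ij}-a'_i)^2 .
\]
\end{lemma}

\begin{proof}
Fix $(i,j)$, and write $a=a_{ij}$ and $a'=a'_i$. Comparator $\alpha$ is at distance $2M+\min(a',\alpha-a)=2M-a+\min(a+a',\alpha)$ from $C$. For an integer $0\le S\le2N$, we have $\sum_{\alpha=1}^{2N}\min(S,\alpha)=(2N+1/2)S-S^2/2$. So the comparators of $(i,j)$ contribute
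\[
-2Na+(2N+1/2)(a+a')-(a+a')^2/2=(a-a')^2/2+\psi(a)+\psi'(a').
\]
The contributions of the guards cancel all the terms $\psi$ and $\psi'$.
\end{proof}

\begin{lemma}\label{lm:gap}
For each of the three problems there is a threshold $\Theta=N^{O(1)}$ such that the optimum is at most $\Theta$ if a multicolored clique exists, and at least $\Theta+1/2$ otherwise.
\end{lemma}

\begin{proof}
The integer $Q$ is $0$ for some proper solution if and only if a multicolored clique exists. By Lemma~\ref{lm:proper}, a proper solution costs $2Mn_c+Q/2$ for $k$-median and $kM+2Mn_c+Q/2$ for facility location. For $k$-means it costs
\[
4M^2n_c+2MQ+\sum_{\text{clients }v}(d(v,C)-2M)^2,
\]
where the last sum is nonnegative and $O(N^9)$, hence at most $M$. We take $\Theta$ to be $2Mn_c$, $kM+2Mn_c$ and $4M^2n_c+M$, respectively.

It remains to check, using Observation~\ref{obs:lengths}, that a solution that is not proper costs at least $\Theta+1/2$. With at most $k$ centers, such a solution misses a block. It then costs at least $2Mn_c+3M-O(N^6)$ for $k$-median, and at least $4M^2n_c+21M^2-O(MN^6)$ for $k$-means. For facility location, a solution that misses $j\ge1$ blocks costs at least $(k-j)M+2Mn_c+3jM-O(N^6)$. A solution that meets every block and is not proper costs at least $(k+1)M+2Mn_c-O(N^6)$.
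\end{proof}

\begin{lemma}\label{lm:pw}
The constructed graph has pathwidth at most $\kappa+3$.
\end{lemma}

\begin{proof}
Put $p_1,\ldots,p_\kappa$ in every bag. Each component of the rest of the graph consists of what remains of one block, together with its comparators if it is an edge block. The guard and the at most two remaining ports cover all edges of the component. Process the components one after another, keeping these at most three vertices in the bag while the other vertices of the component enter and leave one at a time.
\end{proof}

By Lemma~\ref{lm:gap}, a $(1+\eps)$-approximation with $\eps=1/(3\Theta)=N^{-O(1)}$ decides whether the clique exists. By Lemma~\ref{lm:pw}, a scheme as in Theorem~\ref{thm:lb} would do so in $g'(\kappa)N^{o(\kappa)}$ time for a computable $g'$. This proves Theorem~\ref{thm:lb}.

\appendix
\begin{center}{\LARGE\bf Appendices}\end{center}

\section{Notation}\label{app:notation}

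The graph $G=(V,E)$ has $n$ vertices. All lengths, weights and finite costs are rationals written in binary. We write $d$ for the shortest-path distance and $d(v,C)=\min_{c\in C}d(v,c)$. The closed ball is $\ball(v,r)=\{u:d(u,v)\le r\}$. Weights and opening costs extend to sets by summation. A set $C$ is \emph{$r$-dominating} if $d(v,C)\le r$ for all $v$. A function $g$ on $V$ is \emph{$2$-Lipschitz} if $|g(u)-g(v)|\le2d(u,v)$ for all $u,v$. A power of two may have a negative exponent.

\begin{define}[Tree decomposition]
A \emph{tree decomposition} of $G$ is a tree with a bag $X_t\subseteq V$ at each node $t$, such that the two ends of each edge share a bag, and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is $\max_t|X_t|-1$. The \emph{treewidth} of $G$ is the least width of a tree decomposition. The \emph{pathwidth} is the least width when the tree is a path.
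\end{define}

We use the standard separation property: if $t''$ lies on the tree path from $t$ to $t'$, then every path of $G$ from $X_t$ to $X_{t'}$ meets $X_{t''}$. A decomposition need not be supplied, since Korhonen's algorithm finds one of width at most $2\tw+1$ in $2^{O(\tw)}n$ time~\cite{Korhonen21}. By duplicating bags, we can ensure that each node has at most two children.

\section{Proof of Lemma~\ref{lm:dp}}\label{app:dp}

For a node $t$, a state $S\in\mathcal S_t$ and $0\le j\le k$, consider the labelings of the subtree of $t$ that use states from the given families, give $t$ the state $S$, have exactly $j$ centers, and satisfy (V1) and (V2). Let $A_t[S,j]$ be the least cost of such a labeling, counting only the vertices of $U_t$.

Conditions (V1) and (V2) at $t$ depend only on $C_t$ and on the states of $t$ and its children. The same holds for the estimates of the vertices in $O_t$. The sets $O_t$ partition $V$. Therefore, if $t$ has children $t_1$ and $t_2$,
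\[
A_t[S,j]=\min\Big\{A_{t_1}[S_1,j_1]+A_{t_2}[S_2,j_2]+o(C_t)+\sum_{v\in O_t}\phi_v(\est(v))\Big\}.
\]
The minimum is over all $C_t\subseteq O_t$, $S_1\in\mathcal S_{t_1}$, $S_2\in\mathcal S_{t_2}$ and $j_1+j_2=j-|C_t|$ for which (V1) and (V2) hold at $t$. If $t$ has fewer children, the corresponding terms are omitted. Filling the table of $t$ takes $O(2^wk^2)$ checks for each triple of states, and each check takes polynomial time once all distances of $G$ are known. The answer is the least entry at the root among those whose state has no negative claims. A labeling that attains it is recovered by backtracking. \qed

\end{document}
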